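\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Open Problem}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\title{Nonrepetitively 3-colorable subdivisions of graphs with an asymptotically optimal number of division vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\pi(G)$ be the nonrepetitive chromatic number of a graph $G$, and let $\gamma_3\approx1.3018$ be the growth rate of ternary square-free words. We prove that every subdivision of $G$ with at least $(1+o(1))\log_{\gamma_3}\pi(G)$ division vertices on each edge is nonrepetitively $3$-colorable. The coefficient is optimal. This settles the remaining part of a question of Wood and improves a theorem of Rosenfeld. We deduce that every graph has a sharp threshold: if one subdivision with at most $d$ division vertices per edge is nonrepetitively $3$-colorable, then so are all subdivisions with at least $(1+o(1))d$ division vertices per edge. Both results extend to any number $q\ge3$ of colors.
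\end{abstract}

\section{Introduction}

A \emph{square} is a nonempty word of the form $ww$, such as \textbf{murmur}. A word is \emph{square-free} if no block of consecutive letters in it is a square. Thus \textbf{color} is square-free and \textbf{banana} is not. Thue \cite{Thue} constructed an infinite square-free word over three letters.

Alon, Grytczuk, Ha{\l}uszczak and Riordan \cite{AGHR} carried this notion over to graphs. A coloring of the vertices (resp.\ edges) of $G$ is \emph{nonrepetitive} if the colors along every path form a square-free word. The least number of colors in such a coloring is denoted by $\pi(G)$ (resp.\ $\pi'(G)$). If $G$ has maximum degree $\Delta$, then $\pi'(G)\ge\Delta$ and $\pi(G)=O(\Delta^2)$ \cite{AGHR,DJKW}. We refer to \cite{Wood} for a survey.

Far fewer colors are needed once the edges are replaced by long paths. The internal vertices of these paths are the \emph{division vertices}. A \emph{$(\ge d)$-subdivision} has at least $d$ of them on every edge, and a \emph{$(\le d)$-subdivision} has at most $d$. Every graph has a subdivision with a nonrepetitive $4$-coloring (Bar\'at and Wood \cite{BW}), and even one with a nonrepetitive $3$-coloring (Pezarski and Zmarz \cite{PZ}). Ne\v{s}et\v{r}il, Ossona de Mendez and Wood \cite{NOW} obtained $17$ colors with $O(\log|V(G)|)$ division vertices per edge, and showed that this order is necessary for complete graphs. Five colors suffice with $O(\log\Delta)$ division vertices, even from lists \cite{DJKW}, and also with $O(\log\pi(G))$ division vertices \cite{Wood}. This led Wood to the following problem.

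\begin{question}[\cite{Wood}]
Can three colors be achieved, for every graph $G$, by a subdivision with $O(\log|V(G)|)$ division vertices per edge? Are $O(\log\pi(G))$ division vertices enough?
\end{question}

Rosenfeld \cite{Ros} answered the first question by showing that every subdivision with at least $558\log_2\pi'(G)+O(1)$ division vertices per edge is nonrepetitively $3$-colorable. He left the second question open. He also raised the problem of reducing the coefficient, and observed that an unproved statement on square-free words with a prescribed prefix and suffix would bring it down to about $10.56$.

We answer the second question and determine the optimal coefficient. Let $\gamma_q$ be the growth rate of square-free words over $q\ge3$ letters. Theorem~\ref{main} states that, for every $\eps>0$,
$$(1+\eps)\log_{\gamma_q}\pi(G)+O_{q,\eps}(1)$$
division vertices on each edge make \emph{any} subdivision of $G$ nonrepetitively $q$-colorable. For complete graphs, $1+\eps$ cannot be replaced by a constant smaller than $1$, even if we may choose the subdivision (Proposition~\ref{lower}). With three colors, the bound is at most $2.63\log_2\pi(G)+O(1)$. Since $\pi(G)=O(\pi'(G)^2)$, it is also at most $5.26\log_2\pi'(G)+O(1)$. There is no inequality in the other direction, as stars have $\pi=2$ and unbounded $\pi'$.

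The theorem also yields an asymptotically optimal bound for each individual graph. If some $(\le d)$-subdivision of $G$ is nonrepetitively $q$-colorable, then so is every $(\ge(1+\eps)d+O_{q,\eps}(1))$-subdivision of $G$ (Theorem~\ref{threshold}).

Section~\ref{secpr} collects the facts on square-free words that we use. Section~\ref{secframes} builds two palindromes that can be joined in nearly the maximum possible number of ways. Section~\ref{secgraph} turns them into colorings, and Section~\ref{secopt} deals with optimality.

Our starting point is the scheme of \cite{Ros}: information is written along each edge between palindromic separators, and a padding word absorbs the excess length. To reach the optimal coefficient, two losses must be removed. First, the words between the separators must have the full growth rate $\gamma_q$. We prove this by a weighted count, using an encoding of ternary words due to Shur \cite{ShurCirc}. Second, an edge has room for only one color of $G$, although it has two ends. We therefore write the \emph{difference} of the two colors, and rule out the resulting arithmetic progressions with Behrend's spheres \cite{Behrend}. Dvo\v{r}\'ak, Mohar and \v{S}\'amal \cite{DMS} used progression-free sets in a related way for star edge colorings.

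\section{Preliminaries}\label{secpr}

A \emph{factor} of a word is a block of consecutive letters. We write $|w|$ for the length of $w$ and $\overline w$ for its mirror image; $w$ is a \emph{palindrome} if $w=\overline w$. Let $C_q(n)$ be the number of square-free words of length $n$ over $q$ letters. This function is submultiplicative, so by Fekete's Lemma $\gamma_q=\lim C_q(n)^{1/n}$ exists and
$$\gamma_q^n\le C_q(n)\le\gamma_q^{n+o(n)}\,.$$

\begin{theorem}[Shur \cite{ShurTwo,ShurNum}]
We have $1.3017<\gamma_3<1.3018$, and $\gamma_q\ge\gamma_4>2.62$ for $q\ge4$.
\end{theorem}

\begin{theorem}[Leech \cite{Leech}]
Let $h$ be the morphism given by
$$h(0)=0121021201210,\quad h(1)=1202102012021,\quad h(2)=2010210120102\,.$$
Its fixed point $\mathbf t=t_0t_1t_2\ldots$ with $t_0=0$ is square-free.
\end{theorem}

The word $h^j(0)$ is a palindrome of length $13^j$, with first letter $0$ and central letter $j\bmod3$. In $h(a)$, both letters other than $a$ occur at an even and at an odd position. Any $39$ consecutive letters of $\mathbf t$ contain some $h(a)h(b)$ with $a\ne b$. Hence they contain every letter at an even and at an odd position.

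We now describe Shur's encoding \cite{ShurCirc}, with his letters increased by one. A \emph{code} is a word $U=u_1\ldots u_k$ over $\{2,3,4\}$. Its \emph{weight} is $\|U\|=u_1+\dots+u_k$, and we put $\alpha(U)=u_1-u_2+u_3-\cdots\pmod3$. Let $\psi(U)$ be the word of length $\|U\|+1$ over $\mathbb Z/3\mathbb Z$ that starts at $0$, makes a \emph{run} of $u_1$ steps $+1$, then a run of $u_2$ steps $-1$, and so on. For instance, $\psi(32)=012021$.

A code $U$ is \emph{closed} if $|U|$ is even and $\alpha(U)=0$. This property is invariant under cyclic shifts. A \emph{near-square} is a code $WxyW$, where $x$ and $y$ are letters, $W$ is nonempty and $Wxy$ is closed. A code is \emph{tame} if it has none of the factors
$$22,\quad333,\quad334,\quad433,\quad444\,.$$
A tame code of length $2k$ has weight at least $5k$. A code $U$ is \emph{admissible} if it is tame and $\psi(U)$ is square-free. Factors and mirror images of admissible codes are admissible.

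Part (a) of the next lemma is essentially in \cite{ShurCirc}. We prove it because we need to know where the near-square ends.

\begin{lemma}\label{codes}
\begin{enumerate}
\item[(a)] If $U$ is tame and $\psi(U)$ contains a square, then $U$ contains a near-square immediately followed by the letter that produces the last step of this square.
\item[(b)] A tame near-square of length $6$ has the form $abacab$ or $abcbab$, where $\{a,b,c\}=\{2,3,4\}$.
\item[(c)] The number of admissible codes of weight at most $n$ is $\Omega(\gamma_3^n)$ and at most $\gamma_3^{n+o(n)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Write $\psi(U)=w_0w_1\ldots$ and call $i$ a \emph{turn} if $w_{i-1}=w_{i+1}$. The turns are the boundaries between runs, and no two are adjacent. Let the square occupy the positions $a,\ldots,a+2p-1$, so that $p\ge2$. For $a<i<a+p-1$, the position $i$ is a turn if and only if $i+p$ is. Let $\tau$ be the number of these turns $i$.

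The steps leaving $a$ and $a+p$ are equal, so $\{a+1,\ldots,a+p\}$ contains an even number $2m$ of turns. At most one of $a+p-1$ and $a+p$ is a turn, so $\tau\in\{2m-1,2m\}$. If $m=0$, then all $2p-1$ steps of the square are equal and $3\mid p$, giving a run of length at least $5$. Thus $m\ge1$.

The turns strictly inside the square are $i_1<\dots<i_{2m+\tau}$, with $i_{j+2m}=i_j+p$ for $j\le\tau$. Their consecutive differences form a factor $D$ of $U$ with period $2m$ and length $2m+\tau-1\ge4m-2$. Since $w_{i_1}=w_{i_1+p}$, the first $2m$ letters of $D$ form a closed code, and hence so do any $2m$ consecutive letters of $D$. The other steps of the square come from the letter before $D$ and the letter after $D$. If $m\ge2$, the suffix of $D$ of length $4m-2$ is the required near-square.

If $m=1$, then $D$ is $xx$ or $xxx$, and $p=2x$. As $U$ is tame, $D=xx$. The square has $4x-1$ steps, so the two neighbors of $D$ add up to at least $2x-1$. For each $x\in\{2,3,4\}$ this contradicts tameness.

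(b) Let the near-square be $abxyab$, so that $x-y\equiv b-a\pmod3$. A tame code has no factor of the form $eeff$. If $a=b$, then $x=y$, which is therefore impossible. Otherwise $xy\in\{ba,ac,cb\}$, and $xy=ba$ is impossible for the same reason.

(c) The upper bound holds because $\psi$ is injective. For the lower bound, take a square-free ternary word with $n$ steps. Its runs have length at most $4$, and all but the first and last have length at least $2$. Delete two runs at each end. The remaining run lengths form a code $U$ such that $\psi(U)$ is square-free, and at most $6\cdot4^4$ words give the same $U$.

It remains to see that $U$ is tame. Take one of the five forbidden codes, with repeated letter $x$, and add two steps of the adjacent run on each side. We obtain $4x-1$ consecutive steps of the periodic sequence whose runs all have length $x$. These steps produce a square of length $4x$.
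\end{proof}

\section{Good frames}\label{secframes}

Fix an alphabet of $q\ge3$ letters and write $\gamma=\gamma_q$. A \emph{frame} is a pair $(\rho_0,\rho_1)$ of palindromes of odd length at least $3$. The two \emph{halves} of $\rho_i$ are the prefix ending at its central letter and the suffix starting there. A word $x$ is a \emph{link} if $\rho_0x\rho_1$ is square-free and contains each of the four halves exactly once. The frame is \emph{$(n,N)$-good} if it has at least $N$ links shorter than $n$, and a link of every length at least $n$.

A \emph{chain} is a word $\rho_ix_1\rho_{i+1}x_2\ldots x_k\rho_{i+k}$, with the indices of $\rho$ taken modulo $2$, in which $x_j$ is a link if it follows $\rho_0$ and the mirror image of a link if it follows $\rho_1$. Its \emph{centers} are the positions of the central letters of the displayed palindromes. Frames are useful because they synchronize the squares in a chain.

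\begin{lemma}\label{sync}
Suppose that a chain contains a square $ww$, and let $c_1<\dots<c_l$ be the centers in the first copy of $w$. Then $l$ is even and positive, and the centers in the second copy are $c_1+|w|,\ldots,c_l+|w|$.
\end{lemma}
\begin{proof}
An interval that contains no displayed palindrome lies in a factor $\rho_0x\rho_1$ or $\rho_1\overline x\rho_0$, where $x$ is a link. This has two consequences. First, the square contains a displayed palindrome. Second, the halves occur in the chain only at their displayed places. Indeed, a half of $\rho_i$ is too short to contain $\rho_i$, and it cannot contain $\rho_{1-i}$ by the definition of a link.

Some displayed half, say of $\rho_i$, lies entirely in one copy of $w$. Its translate in the other copy is also displayed. Thus $|w|$ is the distance between two centers of copies of $\rho_i$, and so $|w|\ge\max(|\rho_0|,|\rho_1|)$. It follows that every center in a copy of $w$ belongs to a displayed half contained in that copy. Translation by $|w|$ therefore matches the centers of the two copies and preserves the index of the palindrome. Since these indices alternate, $l$ is even.
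\end{proof}

The rest of this section shows that there are good frames with $N$ close to $\gamma^n$.

\subsection{Prescribing a prefix and a suffix}

If $q=3$, let $\cA$ be the set of admissible codes and let $z=0.77$. If $q\ge4$, let $\cA$ be the set of square-free words over $q$ letters, let $\|U\|=|U|$ and let $z=0.4$. In both cases $\gamma z>1.002$, and $\cA$ is closed under factors and mirror images. For a finite set $\cU\subseteq\cA$, put
$$\mu(\cU)=\sum_{U\in\cU}z^{\|U\|}\,.$$
We call $S\in\cA$ an \emph{exit} if every finite prefix-closed set $\cU\subseteq\cA$ satisfies
$$\mu(\{U\in\cU:US\in\cA\})\ge\mu(\cU)/13\,.$$

To find exits, we charge each word that cannot be followed by $S$ to a shorter word, obtained by deleting a repeated part. The same idea underlies the lower bounds for growth rates in \cite{Kolpakov,ShurTwo,RosCount}.

\begin{lemma}\label{exits}
\begin{enumerate}
\item[(a)] Let $q=3$. Let $S$ be a tame code with no near-square that starts with $244323$ and contains $244$ only once. Then $S$ is an exit.
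\item[(b)] Let $q\ge4$. Every nonempty square-free word $S$ whose first letter occurs only once is an exit.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $S=s_1s_2\ldots$, and note that $S\in\cA$ (in (a), by Lemma~\ref{codes}(a)). Let $\cU^*$ consist of the words of $\cU$ that do not end with $s_1$. Every other word of $\cU$ is $Us_1$ with $U\in\cU^*$, so $\mu(\cU)\le1.6\,\mu(\cU^*)$. Call $U\in\cU^*$ \emph{bad} if $US\notin\cA$. We will charge every bad word $U$ to a prefix $U'\in\cU^*$ in such a way that, for each $U'$,
\begin{equation}\label{charge}
\sum_{U\text{ charged to }U'}z^{\|U\|-\|U'\|}\le0.87\,.
\end{equation}
This suffices, since the words of $\cU^*$ that are not bad then have measure at least $0.13\,\mu(\cU^*)\ge\mu(\cU)/13$.

We start with (b). A square in $US$ contains the first letter of $S$. This letter is in the second half of the square, because it does not reappear in $S$. So the square is $TRTR$, where $R$ is a nonempty prefix of $S$ and $U=U_0TRT$. Charge $U$ to $U'=U_0T$. This word is followed by $s_1$ in $U$, so it belongs to $\cU^*$. We have $p=|TR|\ge2$ since $U\in\cU^*$. Given $U'$ and $p$, the word $U$ is determined by one of the $p$ possible values of $|T|$. The sum in \eqref{charge} is thus at most $\sum_{p\ge2}pz^p<0.72$.

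We turn to (a). Let $U$ be bad. The code $US$ is tame, since $S$ starts with $2$ and $U$ does not end with $2$. By Lemma~\ref{codes}(a), it contains a near-square $WxyW$ that ends at or after the last letter of $U$. This near-square is not inside $S$. It therefore consists of a nonempty suffix $P$ of $U$ followed by a possibly empty prefix of $S$. Let $|W|=2k$. We distinguish three cases.

\paragraph{Case $|P|\ge2k+2$:}
Here $P=WxyT$ and $W=TR$, where $R$ is a prefix of $S$. Write $U=U_0TRxyT$ and charge $U$ to $U'=U_0T$. If $T$ is nonempty, then $U'$ has the same last letter as $U$. Otherwise $U'$ is followed by $2$ in $U$. In both cases $U'\in\cU^*$, and $\|U\|-\|U'\|=\|Wxy\|$.

Given $U'$ and $k$, each of the $2k+1$ values of $|T|$ determines $W$. If $k=1$ and $W=ab$, then Lemma~\ref{codes}(b) leaves two choices for $Wxy$, of distinct weights $9+a$ and $9+b$. The contribution to \eqref{charge} is at most
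$$3(z^{11}+z^{12})<0.3\,.$$
If $k\ge2$, closedness determines $x-y$ modulo $3$. So $xy$ ranges over one of the sets $\{23,34,42\}$, $\{32,43,24\}$ and $\{33,44\}$. The contribution is at most
$$(z^5+z^6+z^7)\sum_{k\ge2}(2k+1)z^{5k}=(z^5+z^6+z^7)\,\frac{z^{10}(5-3z^5)}{(1-z^5)^2}<0.37\,.$$

\paragraph{Case $|P|=2k+1$:}
Here $P=Wx$, $y=2$ and $W=s_2\ldots s_{2k+1}$. As $W$ starts with $44$, Lemma~\ref{codes}(b) gives $k\ge2$. The letter $x$ is determined by closedness, and it is not $2$. Thus $P$ depends only on $k$, and $\|P\|\ge8+5(k-1)+3=5k+6$. To obtain $U'\in\cU^*$, delete $P$ from $U$, and then delete the last letter if it is $2$. The contribution is at most
$$(1+z^2)\sum_{k\ge2}z^{5k+6}<0.034\,.$$

\paragraph{Case $|P|\le2k$:}
Here $W=PR$ and $S$ starts with $RxyPR$. The code $s_1\ldots s_{2k+2}=RxyP$ is a cyclic shift of $Wxy$, so it is closed. Neither $2443$ nor $244323$ is closed, so $k\ge3$. The prefix $R$ occurs twice in $S$, so $|R|\le2$. Hence $U$ ends with $s_5\ldots s_{2k+2}$, which has weight at least $5(k-1)$. Delete this suffix, and then delete the last letter if it is $2$. The contribution is at most
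$$(1+z^2)\sum_{k\ge3}z^{5(k-1)}<0.161\,.$$

The four contributions add up to less than $0.865$, which proves \eqref{charge}.
\end{proof}

Two exits can be imposed at the same time without lowering the growth rate.

\begin{lemma}\label{count}
Fix $0<\eta\le\delta\le10^{-5}$. For all large enough $n$, and any exits $S_0,S_1$ of weight at most $\delta n$, there are at least $6\gamma^{(1-\delta)n}$ words $X$ such that
\begin{itemize}
\item $\overline{S_0}XS_1\in\cA$ and $(1-\delta)n\le\|X\|\le n-12$;
\item no factor of $X$ of weight at least $\eta n$ occurs in $\overline{S_0}$ or in $S_1$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\cA_m$ be the set of words of $\cA$ of weight at most $m$. By the bounds on $C_q$ and Lemma~\ref{codes}(c), $\mu(\cA_m)$ is $\Omega((\gamma z)^m)$ and at most $(\gamma z)^{m+o(m)}$. Put
$$\cV=\{U\in\cA_{n-12}:US_1\in\cA\},\qquad\cX=\{X\in\cA_{n-12}:\overline{S_0}XS_1\in\cA\}\,.$$
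As $S_1$ is an exit, $\mu(\cV)\ge\mu(\cA_{n-12})/13$. Let $\cU$ be the set of all prefixes of the words $\overline{US_1}$ with $U\in\cV$. Then $\mu(\cU)\ge z^{\|S_1\|}\mu(\cV)$. A word of $\cU$ that can be followed by $S_0$ is either a proper prefix of $\overline{S_1}$ or equal to $\overline{XS_1}$ with $X\in\cX$. The words of the first kind have total measure at most $1/(1-z)<5$. As $S_0$ is an exit, we get
$$\mu(\cX)\ge\frac{\mu(\cA_{n-12})}{169}-5z^{-\delta n}=\Omega((\gamma z)^n)\,,$$
where we used $z^{-\delta}<1.001<\gamma z$.

Remove from $\cX$ the words of weight less than $(1-\delta)n$, whose total measure is $o((\gamma z)^n)$. Remove also the words $X_1FX_2$ in which $F$ is a factor of $\overline{S_0}$ or $S_1$ of weight at least $\eta n$. There are $O(n^2)$ choices for $F$, so these words have measure at most
$$O(n^2)\sum_{i+j\le(1-\eta)n}\mu(\cA_i)\mu(\cA_j)\le(\gamma z)^{(1-\eta)n+o(n)}\,.$$
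The remaining words still have total measure $\Omega((\gamma z)^n)$, and each has measure at most $z^{(1-\delta)n}$. Their number is therefore $\Omega(\gamma^{(1-\delta)n}(\gamma z)^{\delta n})$. All these estimates are uniform in $S_0$ and $S_1$, and the lemma follows.
\end{proof}

\subsection{Frames with many links}

The palindromes and the long links will be assembled from nine codes, which we call \emph{blocks}. As in \cite{ShurCirc,Ros}, we substitute them into a square-free word and use variants to adjust the length. The blocks are
$$\begin{array}{ll}
\text{type }0:&B_0=432323234,\\
\text{type }1:&B_1=432424234,\quad B_1'=432434234,\quad M=432423324234,\\
&K_0=4324234234,\quad K_1=432424234234,\quad\overline{K_0},\quad\overline{K_1},\\
\text{type }2:&B_2=434343434.
\end{array}$$
The blocks $B_0,B_1,B_1',B_2,M$ are palindromes. Every block starts with $43$, ends with $34$ and avoids $44$. So in a concatenation of blocks, the occurrences of $44$ are exactly the boundaries between blocks.

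\begin{lemma}\label{blocks}
A concatenation of blocks whose types form a square-free word is tame and has no near-square. In particular, it is admissible.
\end{lemma}
\begin{proof}
Two equal adjacent letters appear only within $3443$ or $2332$, so the concatenation is tame. We use two facts about the blocks.

First, blocks of different types have no common factor of length $4$. Indeed, every such factor of $B_0$ contains $323$, those of $B_2$ are $4343$ and $3434$, and the blocks of type $1$ avoid $323$, $4343$ and $3434$.

Second, no block contains a near-square. As blocks have length at most $12$, such a near-square would have period $4$ or $6$. In a block of type $1$, no factor of length $2$ reappears at distance $4$ or $6$. The blocks $B_0$ and $B_2$ are too short for period $6$, and they contain neither of the forms in Lemma~\ref{codes}(b).

Suppose now that the concatenation contains a near-square $WxyW$. If $|W|=2$, it avoids $44$ by Lemma~\ref{codes}(b), and so lies in one block. If $|W|\ge4$ and $W$ avoids $44$, then the two copies of $W$ lie in the same block or in two consecutive blocks. These situations contradict the two facts.

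So $W$ contains $m\ge1$ occurrences of $44$. Its first copy meets blocks $E_0,\ldots,E_m$ and its second copy meets blocks $E_0',\ldots,E_m'$, with $E_i=E_i'$ for $0<i<m$. Let $Q$ be the part of $W$ before its first boundary, and $P$ the part after its last boundary. Then $Q$ is a common suffix of $E_0$ and $E_0'$, and $P$ is a common prefix of $E_m$ and $E_m'$.

If $E_m$ and $E_0'$ are consecutive blocks, then $|P|,|Q|\ge7$, and the types of $E_0\ldots E_mE_0'\ldots E_m'$ form a square. Otherwise they are one and the same block, equal to $PxyQ$, and $|P|+|Q|\ge7$. If $|P|\ge4$, the types of $E_1\ldots E_mE_1'\ldots E_m'$ form a square. If $|Q|\ge4$, those of $E_0\ldots E_{m-1}E_0'\ldots E_{m-1}'$ do. This is a contradiction.
\end{proof}

\begin{theorem}\label{frames}
Let $q\ge3$ and $0<\delta\le10^{-5}$. For all large enough $n$, there is an $(n,\gamma_q^{(1-\delta)n})$-good frame over $q$ letters with $|\rho_0|,|\rho_1|\le\delta n$.
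\end{theorem}
\begin{proof}
Put $\eta=\delta/(40\cdot13^3)$. Choose $j\equiv1\pmod3$ such that $L=13^j$ satisfies $\eta n\le L\le\delta n/40$. The palindrome $\omega=h^j(0)$ has length $L$, starts with $0$ and has central letter $1$. Choose an occurrence of $1$ in $\omega$ within distance $39$ of position $3L/4$.

For $i\in\{0,1\}$, we obtain a code $Z_i$ from $\omega$ as follows. Replace the central letter by $M$, the chosen $1$ by $K_i$, the symmetric $1$ by $\overline{K_i}$, and every other letter $a$ by $B_a$. Then $Z_i$ is a palindrome of even length, say $Z_i=\overline{H_i}H_i$, and $\|Z_i\|\le37L$. In $H_i$, there are at least $L/5$ blocks on each side of $K_i$.

Define the \emph{signature} of a code $F$ to be $(|F|\bmod2,\ \alpha(F))$. For nonempty $F$, we have
\begin{equation}\label{decode}
\psi(Z_0FZ_1)=\rho_0\,x_F\,\rho_1\,,\qquad|x_F|=\|F\|-1\,,
\end{equation}
where $\rho_0=\psi(Z_0)$ and $\rho_1$ is the image of $\psi(Z_1)$ under a permutation of the letters. This permutation depends only on the signature of $F$. The words $\rho_0$ and $\rho_1$ are palindromes of odd length at most $\delta n$. So each of the six signatures defines a frame, and distinct codes $F$ of this signature give distinct words $x_F$.

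\paragraph{Long codes.}
A \emph{padding} is a concatenation $F$ of blocks from $\{B_0,B_1,B_1',B_2\}$ whose word of types $y$ is such that $\omega y\omega$ is square-free. By Lemma~\ref{blocks}, $Z_0FZ_1$ is then admissible. We claim that there is a padding of any weight $m\ge n$ and any signature.

Whenever $i\ge2$ and $t_i=0$, the word $h^j(t_0\ldots t_i)$ is a prefix of $\mathbf t$ of the form $\omega y\omega$, with $|y|=(i-1)L$. Replacing each letter $a$ of $y$ by $B_a$ gives a padding $Y_i$ of length $9(i-1)L$. Consider only the indices $i$ for which this length has the required parity. They have gaps at most $39$, and each $B_a$ has weight at most $32$. Since $m\ge n\ge4\cdot10^6L$, we can choose $i$ such that $D=m-\|Y_i\|$ satisfies $2\le D\le1250L$.

Now $|y|\ge(m-1250L)/32$, and $B_1$ occurs in $Y_i$ at least $\lfloor|y|/39\rfloor\ge D$ times at even ranks and at least as often at odd ranks. Changing $B_1$ into $B_1'$ adds $1$ to the weight. It adds $1$ to $\alpha$ at an odd rank and $-1$ at an even rank. Make $D$ such changes, with $e\in\{0,1,2\}$ of them at even ranks. The weight becomes $m$, and $\alpha$ increases by $D-2e$, which can be any residue modulo $3$. This proves the claim.

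\paragraph{Short codes.}
Here we assume $q=3$. We check that $S_i=24Z_i$ satisfies the hypotheses of Lemma~\ref{exits}(a). It is tame, starts with $244323$ and has no other occurrence of $244$. The word $\omega$ has a non-initial occurrence in $\mathbf t$, so Lemma~\ref{blocks} shows that $4Z_i$ has no near-square. A near-square $WxyW$ starting at the first letter of $S_i$ would either repeat $244$, if $|W|\ge4$, or contradict Lemma~\ref{codes}(b), if $|W|=2$.

Thus $S_0$ and $S_1$ are exits of weight at most $\delta n$. Lemma~\ref{count} gives $6\gamma^{(1-\delta)n}$ codes $F=42X24$ of weight at most $n$ such that $Z_0FZ_1$ is admissible. We call them \emph{data codes}. Each has length at least $(1-\delta)n/4\ge L$. None shares a factor of length $L$ with $Z_0$ or $Z_1$, since $X$ would then share a factor of weight at least $2(L-4)\ge\eta n$.

\paragraph{These codes give links.}
Let $F$ be a padding or a data code. We know that the word \eqref{decode} is square-free. Consider an occurrence in it of the right half of $\rho_i$. Reading the distances between turns, we find an occurrence in $Z_0FZ_1$ of $H_i$ without its first and last letters. This occurrence contains $4K_i4$, with more than $L$ letters on each side.

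If $F$ is a data code, this copy of $4K_i4$ cannot meet $F$, for $F$ would then share a factor of length $L$ with $Z_i$. So in all cases it lies in a concatenation of blocks, namely $Z_0$, $Z_1$, or $Z_0FZ_1$ with $F$ a padding. As $4K_i4$ starts and ends with $44$, the copy of $K_i$ is one of these blocks. The only such block is the one in $H_i$, so the occurrence of the half is the displayed one. Left halves are treated in the same way, using $\overline{K_i}$. Hence $x_F$ is a link for the frame defined by the signature of $F$.

If $q=3$, choose a signature shared by at least $\gamma^{(1-\delta)n}$ data codes. The corresponding frame is good.

If $q\ge4$, choose any signature. The paddings again give links of every length at least $n$. Let $\#$ be a fourth letter. By Lemma~\ref{exits}(b), the words $\#\rho_0$ and $\#\rho_1$ are exits, and they have length at most $\delta n$. Lemma~\ref{count} gives at least $\gamma^{(1-\delta)n}$ square-free words $\rho_0\#X\#\rho_1$ with $|\#X\#|<n$. The four halves avoid $\#$ and are longer than $\eta n$, so they can occur only inside $\rho_0$ or $\rho_1$. Each occurs there exactly once, because the frame has a link. Thus all the words $\#X\#$ are links.
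\end{proof}

\section{The final construction}\label{secgraph}

Let $G$ be a graph with an arbitrary orientation, and let $r\ge4$ be even. Let $G'$ be obtained by replacing each edge of $G$ by a path of $r$ edges. We give these edges \emph{ranks} $1,\ldots,r$, following the orientation. The graph $G'$ is bipartite, with classes $V_0\supseteq V(G)$ and $V_1$.

In Lemma~\ref{labels}, we spread a nonrepetitive coloring of $G$ over the edges of $G'$; splitting colors into digits along an edge is an idea from \cite{NOW,Wood}. In Lemma~\ref{construction}, we encode the resulting labels by links.

\begin{lemma}\label{labels}
Let $b\ge2$ and $s\ge1$ be integers with $b^{s(r-2)}\ge\pi(G)$. There is a labeling $\lambda$ of the edges of $G'$ with the following properties.
\begin{enumerate}
\item The edges of rank $r$ have the label $*$, and the remaining edges use at most $r(2b)^s(sb^2)^2$ other labels.
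\item There is no path $v_1\ldots v_{2l}$ in $G'$, with $l\ge2$ even, such that $\lambda(v_iv_{i+1})=\lambda(v_{l+i}v_{l+i+1})$ for all $1\le i<l$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are $b^{s(r-2)}$ tuples of $r-1$ vectors in $\{0,\ldots,b-1\}^s$ whose sum is zero modulo $b$. Two such tuples that agree in all entries but at most one are equal. Take a nonrepetitive coloring $\phi=(\phi_1,\ldots,\phi_{r-1})$ of $G$ by these tuples. If an edge of $G$ is oriented from $u$ to $v$ and $j<r$, label its edge of rank $j$ by
$$\bigl(j,\ \phi_j(v)-\phi_j(u),\ |\phi_j(u)|^2,\ |\phi_j(v)|^2\bigr)\,,$$
where the difference is taken in $\mathbb Z^s$ and $|\cdot|$ is the Euclidean norm. Label the edges of rank $r$ by $*$. The first property is clear.

Suppose that a path $v_1\ldots v_{2l}$ violates the second one. For $1\le i<l$, call $v_iv_{i+1}$ and $v_{l+i}v_{l+i+1}$ \emph{twins}. Twins have the same rank. An edge of rank $j$ is traversed along the orientation exactly when it is entered from $V_{(j-1)\bmod2}$. Since $l$ is even, twins are also traversed in the same direction.

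The rank and the direction of an edge determine its distance from the end by which its edge of $G$ is entered. This distance increases by $1$ modulo $r$ at each step of the path. Hence $l=mr$ for some $m\ge1$. The vertices of $G$ on our path therefore form a path $a_1\ldots a_{2m}$ of $G$, in which $a_{i+m}$ comes $l$ steps after $a_i$. The only edge without a twin is $v_lv_{l+1}$, and it lies on $a_ma_{m+1}$. Let $j_0$ be its rank.

Fix $j<r$ with $j\ne j_0$. We show that $\phi_j(a_i)=\phi_j(a_{i+m})$ for $1\le i\le m$. Reversing the path if necessary, assume that the edge of rank $j$ on $a_ma_{m+1}$ is in the first half. Its twin lies on an edge $a_{2m}a_{2m+1}$ of $G$, where $a_{2m+1}$ may be an earlier vertex. For every $1\le i\le m$, the edges of rank $j$ on $a_ia_{i+1}$ and on $a_{i+m}a_{i+m+1}$ are twins.

Put $f_i=\phi_j(a_i)$. Comparing labels shows that, for $1\le i\le m+1$, the vector $g=f_{i+m}-f_i$ does not depend on $i$ and $|f_{i+m}|=|f_i|$. In particular,
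$$f_1=f_{m+1}-g,\qquad f_{m+1},\qquad f_{2m+1}=f_{m+1}+g$$
have the same norm. The parallelogram identity gives $g=0$, as desired.

So $\phi(a_i)$ and $\phi(a_{i+m})$ agree in all entries but at most one, and are equal. The path $a_1\ldots a_{2m}$ is colored by a square, a contradiction.
\end{proof}

\begin{lemma}\label{construction}
Let $b$ and $s$ be as in Lemma~\ref{labels}. Suppose that there is an $(n,N)$-good frame over $q$ letters with $N\ge r(2b)^s(sb^2)^2$ and $|\rho_0|,|\rho_1|\le\delta n$. Then every $(\ge r(1+\delta)n)$-subdivision $H$ of $G$ is nonrepetitively $q$-colorable.
\end{lemma}
\begin{proof}
The \emph{piece} of a link $x$ is the factor of $\rho_0x\rho_1$ going from the central letter of $\rho_0$ to that of $\rho_1$, both included. It colors a path with $|x|+\Lambda$ edges, where $\Lambda=(|\rho_0|+|\rho_1|)/2\le\delta n$.

Assign distinct links shorter than $n$ to the labels other than $*$. Consider the path of $H$ that replaces an edge of $G$. Following the orientation, cut off $r-1$ subpaths whose lengths fit the pieces assigned to the edges of ranks $1,\ldots,r-1$. At least $(1+\delta)n\ge n+\Lambda$ edges remain. They fit the piece of some link of length at least $n$, which we assign to the edge of rank $r$.

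In this way $H$ is a subdivision of $G'$, and every edge of $G'$ has a link that determines its label. Color the path replacing this edge by the piece of its link, read from $V_0$ to $V_1$. The coloring is well defined, since every vertex of $V_i$ receives the central letter of $\rho_i$.

Suppose that a path of $H$ is colored by a square. Extend it at both ends to a walk that starts and ends in $V(G')$ and traverses only entire subdivided edges of $G'$. Once the palindromes at its two ends are completed, the color word of this walk is a chain. Its centers are the visits to $V(G')$. By Lemma~\ref{sync}, the vertices of $G'$ on the original path form a path $v_1\ldots v_{2l}$ of $G'$, with $l\ge2$ even. Moreover, for $1\le i<l$, the same word is read from $v_i$ to $v_{i+1}$ as from $v_{l+i}$ to $v_{l+i+1}$. The vertices $v_i$ and $v_{l+i}$ are in the same class, so these two edges have the same link, and hence the same label. This contradicts Lemma~\ref{labels}.
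\end{proof}

\begin{theorem}\label{main}
For all $q\ge3$ and $\eps>0$, there is a constant $c$ with the following property. For every graph $G$, every subdivision of $G$ with at least
$$(1+\eps)\log_{\gamma_q}\pi(G)+c$$
division vertices on each edge is nonrepetitively $q$-colorable.
\end{theorem}
\begin{proof}
Choose an even $r\ge4$, an integer $b\ge2$ and $0<\delta\le10^{-5}$ such that
$$\kappa=\frac{r}{r-2}\cdot\frac{1+\delta}{1-\delta}\cdot\frac{\log(2b)}{\log b}<1+\eps\,.$$
Let $s=\lfloor\log_b\pi(G)/(r-2)\rfloor+1$. Let $n$ be the least integer that is large enough for Theorem~\ref{frames} and satisfies $\gamma^{(1-\delta)n}\ge r(2b)^s(sb^2)^2$. By Theorem~\ref{frames} and Lemma~\ref{construction}, every $(\ge r(1+\delta)n)$-subdivision of $G$ is nonrepetitively $q$-colorable. Finally,
$$r(1+\delta)n\le\kappa\log_\gamma\pi(G)+O(\log s)+O(1)\le(1+\eps)\log_\gamma\pi(G)+c\,,$$
where all constants depend only on $q$ and $\eps$.
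\end{proof}

\section{Optimality of the coefficient}\label{secopt}

The matching lower bound follows the argument of \cite{NOW}, except that we count only square-free words.

\begin{proposition}\label{lower}
Fix $q\ge3$. If some $(\le d)$-subdivision of $K_k$ is nonrepetitively $q$-colorable, then $d\ge(1-o(1))\log_{\gamma_q}k$ as $k\to\infty$.
\end{proposition}
\begin{proof}
Orient the edges of $K_k$, and associate with each edge the word read along it, both ends included. Suppose that the edges with a given word contain a cycle, and walk around it. If two consecutive edges are traversed in the same direction, their subdivisions form a path colored by a square once the last vertex is omitted. Otherwise the directions alternate, the cycle has length at least $4$, and the same holds for four consecutive edges.

Each word is thus used by at most $k-1$ edges, so there are at least $k/2$ words. They are square-free and have length at most $d+2$. Hence $k/2\le\gamma_q^{d+o(d)}$.
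\end{proof}

Since $\pi(K_k)=k$ and $\pi(G)\le|V(G)|$, the worst case requires $(1+o(1))\log_{\gamma_q}k$ division vertices per edge, both among graphs with $\pi(G)\le k$ and among graphs with $k$ vertices. For a particular graph, fewer may suffice. Applying Theorem~\ref{main} to a short subdivision of that graph gives the right number.

\begin{theorem}\label{threshold}
For all $q\ge3$ and $\eps>0$, there is a constant $c'$ with the following property. If some $(\le d)$-subdivision of a graph $G$ is nonrepetitively $q$-colorable, then every $(\ge(1+\eps)d+c')$-subdivision of $G$ is nonrepetitively $q$-colorable.
\end{theorem}
\begin{proof}
Fix $r\ge2$ and $\eps'>0$ with $(1+1/r)(1+\eps')<1+\eps$. Let $\phi$ be a nonrepetitive $q$-coloring of a $(\le d)$-subdivision $H$ of $G$. Orient each edge of $G$ and split its division vertices in $H$ into $r$ consecutive, possibly empty, segments of at most $\lceil d/r\rceil$ vertices.

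Let $J$ be the subdivision of $G$ with exactly $r$ division vertices per edge. In $J$, color each $v\in V(G)$ by $(0,\phi(v))$. Color the $j$-th division vertex of an edge by $(j,w)$, where $w$ is the word on the $j$-th segment of this edge. We call the first coordinate the \emph{index}.

Suppose that a path of $J$ is colored by a square. Adjacent vertices have different indices, so each half has at least two vertices. The two neighbors of a division vertex have different indices, so corresponding division vertices of the two halves are traversed in the same direction. The division vertices of one edge have distinct indices, so each half contains a vertex of $G$. Replacing each division vertex by its segment now gives a nonempty path of $H$ colored by a square, which is impossible. Therefore
$$\pi(J)\le q+r\sum_{i=0}^{\lceil d/r\rceil}C_q(i)\le\gamma_q^{d/r+o(d)}\,,$$
uniformly in $G$.

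By Theorem~\ref{main}, all $(\ge D)$-subdivisions of $J$ are nonrepetitively $q$-colorable, for an integer $D\le(1+\eps')d/r+o(d)+O(1)$. Every $(\ge(r+1)(D+1))$-subdivision of $G$ is one of them, and $(r+1)(D+1)\le(1+\eps)d+c'$ for a suitable constant $c'$.
\end{proof}

Two questions remain. When the bound is expressed as a multiple of $\log_{\gamma_q}\pi'(G)$, we only show that the best coefficient lies between $1$ and $2$; the lower bound comes from $\pi'(K_k)=O(k)$ \cite{AGHR}. We also do not know whether the term $\eps\log_{\gamma_q}\pi(G)$ in Theorem~\ref{main} can be replaced by a constant.

\begin{thebibliography}{99}

\bibitem{AGHR}
N.~Alon, J.~Grytczuk, M.~Ha{\l}uszczak, and O.~Riordan.
\newblock Nonrepetitive colorings of graphs.
\newblock {\em Random Structures \& Algorithms}, 21:336--346, 2002.

\bibitem{BW}
J.~Bar\'at and D.~R. Wood.
\newblock Notes on nonrepetitive graph colouring.
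\newblock {\em Electronic Journal of Combinatorics}, 15:R99, 2008.

\bibitem{Behrend}
F.~A. Behrend.
\newblock On sets of integers which contain no three terms in arithmetical progression.
\newblock {\em Proc. Nat. Acad. Sci. U.S.A.}, 32:331--332, 1946.

\bibitem{DJKW}
V.~Dujmovi\'c, G.~Joret, J.~Kozik, and D.~R. Wood.
\newblock Nonrepetitive colouring via entropy compression.
\newblock {\em Combinatorica}, 36(6):661--686, 2016.

\bibitem{DMS}
Z.~Dvo\v{r}\'ak, B.~Mohar, and R.~\v{S}\'amal.
\newblock Star chromatic index.
\newblock {\em Journal of Graph Theory}, 72(3):313--326, 2013.

\bibitem{Kolpakov}
R.~Kolpakov.
\newblock Efficient lower bounds on the number of repetition-free words.
\newblock {\em Journal of Integer Sequences}, 10:07.3.2, 2007.

\bibitem{Leech}
J.~Leech.
\newblock A problem on strings of beads.
\newblock {\em Mathematical Gazette}, 41:277--278, 1957.

\bibitem{NOW}
J.~Ne\v{s}et\v{r}il, P.~Ossona de Mendez, and D.~R. Wood.
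\newblock Characterisations and examples of graph classes with bounded expansion.
\newblock {\em European Journal of Combinatorics}, 33(3):350--373, 2012.

\bibitem{PZ}
A.~Pezarski and M.~Zmarz.
\newblock Non-repetitive 3-coloring of subdivided graphs.
\newblock {\em Electronic Journal of Combinatorics}, 16(1):N15, 2009.

\bibitem{RosCount}
M.~Rosenfeld.
\newblock Another approach to non-repetitive colorings of graphs of bounded degree.
\newblock {\em Electronic Journal of Combinatorics}, 27(3), 2020.

\bibitem{Ros}
M.~Rosenfeld.
\newblock Nonrepetitively 3-colorable subdivisions of graphs with a logarithmic number of subdivisions per edge.
\newblock {\em Electronic Journal of Combinatorics}, 28(4):P4.19, 2021. Constants are quoted from arXiv:2102.00750.

\bibitem{ShurTwo}
A.~M. Shur.
\newblock Two-sided bounds for the growth rates of power-free languages.
\newblock In {\em Developments in Language Theory}, LNCS 5583, 2009.

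\bibitem{ShurNum}
A.~M. Shur.
\newblock Numerical values of the growth rates of power-free languages.
\newblock arXiv:1009.4415, 2010.

\bibitem{ShurCirc}
A.~M. Shur.
\newblock On ternary square-free circular words.
\newblock {\em Electronic Journal of Combinatorics}, 17:R140, 2010. arXiv:1009.5759.

\bibitem{Thue}
A.~Thue.
\newblock \"Uber unendliche Zeichenreihen.
\newblock {\em Norske Vid. Selsk. Skr. I. Mat. Nat. Kl. Christiania}, 7:1--22, 1906.

\bibitem{Wood}
D.~R. Wood.
\newblock Nonrepetitive graph colouring.
\newblock {\em Electronic Journal of Combinatorics}, DS24, 2021. First version: arXiv:2009.02001, 2020.

\end{thebibliography}

\end{document}
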